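\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{example}[lem]{Example}

\newcommand{\e}{\mathbf e}
\newcommand{\h}{\mathbf h}
\newcommand{\s}{\mathbf s}
\newcommand{\K}{\mathbf K}
\newcommand{\LL}{\mathbf L}
\newcommand{\Hw}{\widetilde{\mathbf H}}
\newcommand{\Ht}{\widetilde H}
\newcommand{\nab}{\boldsymbol\nabla}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\m}{\mathfrak m}
\newcommand{\ch}{\mathbf{ch}}
\newcommand{\NCL}{NC\Lambda}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Rem}{Rem}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
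\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Syz}{Syz}

\begin{document}

\title[Non-commutative Macdonald functions beyond hooks]
{Non-commutative Macdonald Functions Beyond Hooks, and their
Diagonal Coinvariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain every Macdonald symmetric function, and not only those of hook
shape, from the factorized non-commutative functions that underlie the
$q,t$-analogs of Bergeron and Zabrocki. We also construct the
diagonal coinvariant model that they asked for.
\end{abstract}

\maketitle

\section{Introduction}

Bergeron and Zabrocki \cite{BZ} found a basis $\{\Hw_\alpha\}$ of the
non-commutative symmetric functions that imitates the Macdonald basis
$\{\Ht_\mu\}$, and an operator $\nab$ that imitates $\nabla$. Each
$\Hw_\alpha$ is a value of the sum of ribbon Schur functions
\[
\K(z_1,\dots,z_{n-1})=\sum_{\beta\models n}\Big(\prod_{i\in D(\beta)}z_i\Big)\s_\beta
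\]
of Hivert, Lascoux and Thibon \cite{HLT}. One takes $z_i=t^i$ if $i$ is a
descent of $\alpha$ and $z_i=q^{n-i}$ if it is not.

The theory in \cite{BZ} stops short in two places. The commutative image
$\chi(\Hw_\alpha)$ is identified with a Macdonald function only for hooks,
and the existence of modules like those of the $n!$ theorem and the diagonal
harmonics is left open. This paper addresses both points.

The later families of Lascoux, Novelli and Thibon \cite{LNT} have many more
parameters, but they too are matched with Macdonald functions only on hooks.
Those authors doubt that general facts about the ordinary Macdonald functions
can be reached at this level, and the recent analogs of Novelli and Thibon
\cite{NT} live in a larger algebra. Since $\chi$ is onto, $\Ht_\mu$ certainly
has preimages. What we find is an explicit one, made from $\K$ and the cells
of $\mu$.

For a standard tableau $T$, let $z_i(T)$ be the $q,t$-weight of the cell
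containing $i+1$. For a partition $\mu$ of $n$ and a corner $c$ of $\mu$, put
\[
\LL_{\mu,c}=\sum_T p_T\,\K\big(z_1(T),\dots,z_{n-1}(T)\big).
\]
The sum is over the tableaux of shape $\mu$ with $n$ in $c$, and $p_T$ is the
product of binomials and their inverses given in (\ref{pT}). We prove the
following.

\vskip .1in
\noindent
1. (Theorem \ref{lift}) $\chi(\LL_{\mu,c})=\Ht_\mu$ for every $\mu$ and every
$c$. Hence the $q,t$-Kostka polynomials are sums over pairs of standard
tableaux,
\[
\widetilde K_{\lambda\mu}(q,t)=\sum_T\ \sum_{S\in\SYT(\lambda)}p_T\prod_{i\in\Des(S)}z_i(T).
\]

\vskip .1in
\noindent
2. (Proposition \ref{sym}) The $\LL_{\mu,c}$ keep the symmetries of the
Macdonald functions under $q\leftrightarrow t$ and $(q,t)\mapsto(1/q,1/t)$.

\vskip .1in
\noindent
3. (Proposition \ref{nopos}) If $\mu$ is not a hook, then no preimage of
$\Ht_\mu$ is ribbon positive. Thus positivity has to be given up in any
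extension of the hook theorem of \cite{BZ}.

\vskip .1in
\noindent
4. (Theorem \ref{comnabla}) The commutative $\nabla^m e_n$, for $m\ge1$, has a
ribbon expansion in which each coefficient is a single generalized
$q,t$-Catalan polynomial of \cite{GHSR}.

\vskip .1in
The $\LL_{\mu,c}$ have rational coefficients. They do not form a basis, and on
hooks they are in general different preimages from those of \cite{BZ}.

The proof takes place in $\Lambda[y]$. This space, our operator $Z$, and its
eigenbasis indexed by a partition and a corner are forms of the first level of
the Dyck path algebra representation of Carlsson, Gorsky and Mellit
\cite{CM,CGM}. We derive what we need about them directly. For fixed $\mu$ and
$c$, the $p_T$ are proportional to the tableau weights of Gorsky and
Negu\c t \cite{GN}. The closest recent work is that of D'Adderio, Interdonato,
Iraci and Pagaria \cite{DIIP}. It contains a version of relation (\ref{Z}), and
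its commutation rules for Theta and Negu\c t operators, which we do not use,
may give another route to the summed identity (\ref{summed}). Different
tableau formulas for $\Ht_\mu$ appear in \cite{BH}, and elementary expansions
of the unmodified Macdonald functions appear in \cite{LS,HKOY}.

We then return to the functions $\Hw_\alpha$ themselves. Huang \cite{Hu}
defined an action of the $0$-Hecke algebra on the Stanley--Reisner ring of the
Boolean algebra. He recovered $\Hw_\alpha$ from its coinvariants by a choice of
grading that depends on $\alpha$. For $\nab\e_n$, a module was given in
\cite{BZ} only at $t=1$, and \cite{LNT} observes that ribbon positivity makes
it the characteristic of some projective module. We extend Huang's action to a
single bigraded ring $\cR$ with two variables for each subset. The analogs of
Haiman's theorems \cite{H1,H2} hold in this ring.

\vskip .1in
\noindent
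1. (Theorem \ref{coinv}) The quotient of $\cR$ by its invariants of positive
degree has characteristic $\nab\e_n$. For all $m\ge1$ and all $\alpha$, a
module of syzygies has characteristic $\pm\nab^m\s_\alpha$.

\vskip .1in
\noindent
2. (Theorem \ref{nfact}) The derivatives of an explicit alternant
$\Delta_\alpha$ span a space of dimension $n!$, and the corresponding quotient
of $\cR$ has characteristic $\Hw_\alpha$.

\vskip .1in
\noindent
3. (Theorem \ref{nfact}) These $2^{n-1}$ quotients are the only bigraded
quotients of $\cR$ that carry the regular representation of $S_n$.

\section{Notation for compositions, tableaux, symmetric functions and modules}

\subsection{Compositions and non-commutative symmetric functions}
Our notation follows \cite{BZ}, and \cite{GKLLRT} is the general reference. A
composition $\alpha\models n$ with $\ell(\alpha)$ parts is determined by its
descent set $D(\alpha)=\{\alpha_1,\alpha_1+\alpha_2,\dots\}$, a subset of
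$I=\{1,\dots,n-1\}$. For $J\subseteq I$ we write $J^c=I\setminus J$.

The algebra $\NCL$ is freely generated over $\Q(q,t)$ by $\h_1,\h_2,\dots$, and
$\chi$ is the morphism $\h_k\mapsto h_k$ onto the symmetric functions
$\Lambda$. We write $\s_J$ for the ribbon $\s_\alpha$ with $D(\alpha)=J$. Then
\[
\h_\alpha=\sum_{J\subseteq D(\alpha)}\s_J,\qquad
\e_\alpha=\sum_{J\supseteq D(\alpha)^c}\s_J,\qquad
\omega^c\s_J=\s_{J^c}.
\]
Comparing coefficients of $\s_J$ gives
\begin{equation}\label{Ke}
\K(z_1,\dots,z_{n-1})=\sum_{\gamma\models n}\ \prod_{i\in D(\gamma)^c}(z_i-1)\ \e_\gamma .
\end{equation}
The functions and the operator of \cite{BZ} are
\begin{equation}\label{BZdef}
\Hw_\alpha=\K(z),\qquad \nab\Hw_\alpha=z_1\cdots z_{n-1}\Hw_\alpha,\qquad
z_i=\begin{cases}t^i&i\in D(\alpha),\\ q^{n-i}&i\notin D(\alpha).\end{cases}
\end{equation}

\subsection{Partitions and tableaux}
We identify the cell in column $i+1$ and row $j+1$ with its weight $q^it^j$.
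Let $\Add(\nu)$ and $\Rem(\nu)$ be the sets of addable and removable cells of a
partition $\nu$. The results of adding and removing a cell are written $\nu+a$
and $\nu-r$.

Suppose the removable cells are $q^{i_1}t^{j_1},\dots,q^{i_k}t^{j_k}$ from left
to right. The addable cells are then
$t^{j_1+1},q^{i_1+1}t^{j_2+1},\dots,q^{i_k+1}$. Hence $qtr\notin\Add(\nu)$ for
$r\in\Rem(\nu)$, and
\begin{equation}\label{corners}
|\Add(\nu)|=|\Rem(\nu)|+1,\qquad\prod_{a\in\Add(\nu)}a=\prod_{r\in\Rem(\nu)}qtr .
\end{equation}
In formulas involving $\nu$, the letters $a,a'$ always range over $\Add(\nu)$
and $r,r'$ over $\Rem(\nu)$.

Let $\SYT(\mu)$ be the set of standard tableaux of shape $\mu\vdash n$, and let
$\SYT(\mu,c)$ consist of those with $n$ in the cell $c$. For a standard tableau
$T$, let $T_i$ be the shape filled by $1,\dots,i$, and let $z_i=z_i(T)$ be the
cell of $i+1$. Thus $z_0=1$, $z_i\in\Add(T_i)$ and $z_{i-1}\in\Rem(T_i)$. Put
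$z(T)=(z_1,\dots,z_{n-1})$. The descent set $\Des(T)$ consists of the $i$ for
which $i+1$ is in a later row than $i$. We recall that
\begin{equation}\label{ribbon}
\chi(\s_J)=\sum_{S:\ \Des(S)=J}s_{\sh(S)},
\end{equation}
where $S$ runs over the standard tableaux of size $n$.

\subsection{Symmetric functions}
Let $\Ht_\mu=\sum_\lambda\widetilde K_{\lambda\mu}(q,t)s_\lambda$, where
$\widetilde K_{\lambda\mu}(q,t)=t^{n(\mu)}K_{\lambda\mu}(q,1/t)$ and
$n(\mu)=\sum(i-1)\mu_i$. The coefficient of $s_{(n)}$ in $\Ht_\mu$ is $1$, and
the coefficient of $q^0t^{n(\mu)}$ is $s_\mu$ \cite{M}. Put $M=(1-q)(1-t)$ and
\[
B_\mu=\sum_{x\in\mu}x,\qquad \tau_\mu=\prod_{x\in\mu}x,\qquad
\Pi_\mu=\prod_{x\in\mu,\ x\neq1}(1-x),
\]
\[
w_\mu=\prod_{x\in\mu}\big(q^{\mathrm{arm}(x)}-t^{\mathrm{leg}(x)+1}\big)
\big(t^{\mathrm{leg}(x)}-q^{\mathrm{arm}(x)+1}\big).
\]
The commutative nabla operator is $\nabla\Ht_\mu=\tau_\mu\Ht_\mu$.

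Let $U:\Lambda\to\Lambda[y]$ be the algebra map
$p_k\mapsto p_k+(1-q^k)(1-t^k)y^k$. We write
$UF=F[X+My]=\sum_{k\ge0}y^kF_{(k)}$. In particular $F_{(0)}=F$ and
$F_{(1)}=Me_1^\perp F$.

We need three classical results. The first is Macdonald's eigenvalue equation
in plethystic form \cite{GHT}:
\begin{equation}\label{eigen}
\sum_{k\ge1}(-1)^{k-1}e_k\,(\Ht_\mu)_{(k)}=MB_\mu\Ht_\mu .
\end{equation}
The second is the pair of Pieri rules of \cite[VI.6]{M}, written with corner
weights as in \cite{GT,BGHT}:
\begin{align}
Me_1^\perp\Ht_\nu&=\sum_r\kappa_\nu(r)\Ht_{\nu-r},&
\kappa_\nu(r)&=\frac{\prod_a(qtr-a)}{qtr\prod_{r'\ne r}(qtr-qtr')},\label{dualpieri}\\
e_1\Ht_\nu&=\sum_ad_\nu(a)\Ht_{\nu+a},&
d_\nu(a)&=\frac{\prod_r(a-qtr)}{a\prod_{a'\ne a}(a-a')}.\label{pieri}
\end{align}
Their coefficients are related by
\begin{equation}\label{adjoint}
d_\nu(a)=\kappa_{\nu+a}(a)\,w_\nu/w_{\nu+a}.
\end{equation}
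The third is the expansion \cite{GH}
\begin{equation}\label{en}
e_n=\sum_{\mu\vdash n}\frac{MB_\mu\Pi_\mu}{w_\mu}\Ht_\mu .
\end{equation}

\subsection{Modules for $S_n$ and the $0$-Hecke algebra}\label{modules}
Let $V$ be the algebra of functions $S_n\to\Q$ under pointwise product. For
$\sigma\in S_n$ put $\sigma[j]=\{\sigma(1),\dots,\sigma(j)\}$. Let $V_J$ consist
of the functions that depend only on the flag $(\sigma[j])_{j\in J}$. These are
the functions constant on the cosets $\sigma W_{J^c}$, where $W_J$ denotes the
subgroup generated by the simple transpositions $s_j$ with $j\in J$. If $n_J$
is the number of permutations with descent set $J$, then
$\dim V_J=\sum_{L\subseteq J}n_L$.

The group $S_n$ acts on $V$ by left translation. The $0$-Hecke algebra $H_n(0)$
is generated by idempotents $\pi_i$ satisfying the braid relations. It acts on
$V$ by letting $(\pi_if)(\sigma)$ be the value of $f$ at the shorter of
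$\sigma$ and $s_i\sigma$.

Put $\bar\pi_i=\pi_i-1$. Sending $\bar\pi_\sigma$ to the indicator of $\sigma$
identifies the regular module with $V$, and identifies
$H_n(0)\pi_{w_0(J^c)}$ with $V_J$. Here $w_0(J)$ is the longest element of
$W_J$. By Norton's theorem (\cite{N}, see also \cite[Section 2]{Hu}), the
regular module is the direct sum of the pairwise non-isomorphic indecomposable
modules $P_J=H_n(0)\bar\pi_{w_0(J)}\pi_{w_0(J^c)}$, and $\dim P_J=n_J$. Since
$P_L\subseteq V_L\subseteq V_J$ for $L\subseteq J$, a dimension count gives
\begin{equation}\label{VJ}
V_J=\bigoplus_{L\subseteq J}P_L .
\end{equation}
The characteristic $\ch$ of a bigraded projective module is obtained by
counting $q^it^j\s_J$ for each summand $P_J$ of weight $q^it^j$ \cite{KT}.

Let $P'_J$ be an $S_n$-stable complement of $\sum_{L\subsetneq J}V_L$ in $V_J$.
It has dimension $n_J$, so (\ref{VJ}) also holds for the $P'_L$. The Frobenius
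image of $V_{D(\alpha)}$ is $\chi(\h_\alpha)$, and therefore that of $P_J'$ is
$\chi(\s_J)$.

\section{Non-commutative lifts of all Macdonald functions}

\subsection{A sum over standard tableaux}
For a non-empty partition $\nu$ and a standard tableau $T$ of size $n$, define
\begin{equation}\label{pT}
g_\nu(a,r)=\frac{\prod_{a'\ne a}\big(1-\frac{a'}{qtr}\big)}
{\big(1-\frac1a\big)\prod_{r'\ne r}\big(1-\frac{r'}r\big)},\qquad
p_T=\prod_{i=1}^{n-1}g_{T_i}(z_i,z_{i-1}).
\end{equation}

\begin{thm}\label{lift}
Let $\mu$ be a non-empty partition, let $c\in\Rem(\mu)$, and put
$\LL_{\mu,c}=\sum_{T\in\SYT(\mu,c)}p_T\,\K(z(T))$. Then
\[
\chi(\LL_{\mu,c})=\Ht_\mu .
\]
\end{thm}

By (\ref{ribbon}) and (\ref{Ke}), the theorem gives both the Schur and the
elementary expansion of $\Ht_\mu$.

\begin{cor}
For $\lambda,\mu\vdash n$ and any $c\in\Rem(\mu)$,
\begin{align*}
\widetilde K_{\lambda\mu}(q,t)&=\sum_{T\in\SYT(\mu,c)}\ \sum_{S\in\SYT(\lambda)}
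p_T\prod_{i\in\Des(S)}z_i(T),\\
\Ht_\mu&=\sum_{T\in\SYT(\mu,c)}\ \sum_{\gamma\models n}
p_T\prod_{i\in D(\gamma)^c}\big(z_i(T)-1\big)\ e_\gamma .
\end{align*}
\end{cor}

\begin{example}
For the smallest partition that is not a hook,
\[
\LL_{22,qt}=p\,\K(q,t,qt)+(1-p)\,\K(t,q,qt),\qquad p=\frac{(1-q)(q-t^2)}{(1-qt)(q-t)}.
\]
The coefficient of $s_{22}$ in $\chi\K(z_1,z_2,z_3)$ is $z_2+z_1z_3$. Hence
\[
\widetilde K_{22,22}=p(t+q^2t)+(1-p)(q+qt^2)=q^2+t^2.
\]
\end{example}

The proof of Theorem \ref{lift} rests on three lemmas.

\begin{lem}\label{partial}
For $\nu$ non-empty and $a\in\Add(\nu)$,
\[
(1-a)\,g_\nu(a,r)=\frac{a\,\kappa_\nu(r)}{a-qtr},\qquad \sum_rg_\nu(a,r)=1 .
\]
\end{lem}

\begin{proof}
Both sides of the first identity equal
$-a\prod_{a'\ne a}(1-\frac{a'}{qtr})\big/\prod_{r'\ne r}(1-\frac{r'}r)$. By
(\ref{corners}) we have the partial fraction expansion
\[
\frac{\prod_{a'}(u-a')}{u\prod_r(u-qtr)}=1-\frac1u+\sum_r\frac{\kappa_\nu(r)}{u-qtr}.
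\]
Setting $u=a$ gives $\sum_ra\kappa_\nu(r)/(a-qtr)=1-a$. This is the second
identity, because $a\ne1$.
\end{proof}

\subsection{Operators on $\Lambda[y]$}
Give $y$ degree $1$. In what follows $F\in\Lambda$ and $G\in\Lambda[y]$. Define
$\delta:\Lambda\to\Lambda[y]$ and the $\Lambda$-linear map
$\rho:\Lambda[y]\to\Lambda$ by
\[
\delta F=(UF-F)/y,\qquad \rho(y^kF)=(-1)^ke_{k+1}F .
\]
Equation (\ref{eigen}) says that $\rho\delta\Ht_\mu=MB_\mu\Ht_\mu$. Define a
linear operator $Z$ on $\Lambda[y]$ recursively by
\begin{equation}\label{Z}
ZF=UF,\qquad Z(yG)=qt\,y\,ZG-U\rho G .
\end{equation}
Define a second linear operator $E=\delta\rho+N$ on $\Lambda[y]$, where
\[
N(y^kF)=y^k\rho(\delta F)-\rho(y^k)\,\delta F .
\]

\begin{lem}\label{ops}
These operators satisfy
\begin{gather}
\rho E=\rho\delta\rho,\qquad E\delta=\delta\rho\delta,\label{inter}\\
EF=\rho\delta F+MZF,\qquad E(yG)=yEG+MZ(yG).\label{EZ}
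\end{gather}
\end{lem}

\begin{proof}
We have $\rho N=0$ because $\rho$ is $\Lambda$-linear. Next,
\[
N\delta F=\sum_{j,k\ge0}\big(y^k\rho(y^j)-\rho(y^k)y^j\big)\,(F_{(k+1)})_{(j+1)} .
\]
The last factor is the coefficient of $y^{k+1}u^{j+1}$ in $F[X+My+Mu]$, so it
is symmetric in $j$ and $k$. Hence $N\delta=0$, and (\ref{inter}) follows.

Put $\xi_k=\delta\rho(y^k)$ and $\zeta_k=Z(y^k)$. The product rule
$\delta(F'F)=\delta F'\cdot UF+F'\delta F$ and the recursion (\ref{Z}) give
\begin{equation}\label{explicit}
E(y^kF)=y^k\rho\delta F+\xi_k\,UF,\qquad Z(y^kF)=\zeta_k\,UF .
\end{equation}
Let $\Omega=\sum_k(-u)^ke_k$. Then
\[
U\Omega=\Omega\,\frac{(1-uy)(1-qtuy)}{(1-quy)(1-tuy)}
=\Omega-\frac{Muy\,\Omega}{(1-quy)(1-tuy)} .
\]
Since $\zeta_0=1$ and $\zeta_{k+1}=qty\,\zeta_k+(-1)^{k+1}Ue_{k+1}$, we obtain
\begin{align*}
\sum_k\zeta_ku^k&=\frac{U\Omega}{1-qtuy}=\frac{(1-uy)\,\Omega}{(1-quy)(1-tuy)},\\
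\sum_k\xi_ku^k&=-\frac{\delta\Omega}u=\frac{M\,\Omega}{(1-quy)(1-tuy)} .
\end{align*}
Thus $\xi_0=M\zeta_0$ and $\xi_{k+1}-y\xi_k=M\zeta_{k+1}$. Together with
(\ref{explicit}), this gives (\ref{EZ}).
\end{proof}

Now define elements $G_{\mu,c}\in\Lambda[y]$, for $c\in\Rem(\mu)$, by
$G_{(1),1}=1$ and
\begin{equation}\label{G}
G_{\nu+a,\,a}=\Ht_\nu+(1-a)\,y\sum_rg_\nu(a,r)\,G_{\nu,r}.
\end{equation}
The element $G_{\mu,c}$ has degree $|\mu|-1$, and its value at $y=0$ is
$\Ht_{\mu-c}$.

\begin{lem}\label{main}
For $n\ge1$, the $G_{\mu,c}$ with $\mu\vdash n$ form a basis of the part of
$\Lambda[y]$ of degree $n-1$. Moreover,
\begin{enumerate}
\item[(a)] $ZG_{\mu,c}=c\,G_{\mu,c}$ and $EG_{\mu,c}=MB_\mu G_{\mu,c}$,
\item[(b)] $\rho\,G_{\mu,c}=\Ht_\mu$,
\item[(c)] $\delta\Ht_\mu=\sum_{c\in\Rem(\mu)}\kappa_\mu(c)\,G_{\mu,c}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $n$. For $n=1$ we have $Z1=1$, $E1=M$, $\rho1=e_1$ and
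$\delta e_1=M=\kappa_{(1)}(1)$. Now let $\mu=\nu+a$ with $\nu$ non-empty, and
abbreviate $G=G_{\mu,a}$ and $g_r=g_\nu(a,r)$.

By (\ref{Z}) and the statements (a), (b), (c) for $\nu$,
\[
Z\Ht_\nu=U\Ht_\nu=\Ht_\nu+y\sum_r\kappa_\nu(r)G_{\nu,r},\qquad
Z(yG_{\nu,r})=qtr\,yG_{\nu,r}-U\Ht_\nu .
\]
Using both parts of Lemma \ref{partial}, we find
\begin{align*}
ZG&=a\,U\Ht_\nu+(1-a)\,y\sum_rqtr\,g_rG_{\nu,r}\\
&=a\Ht_\nu+y\sum_r\big(a\kappa_\nu(r)+qtr(1-a)g_r\big)G_{\nu,r}=aG .
\end{align*}
By (\ref{EZ}), the operator $E-MZ$ multiplies $\Ht_\nu$ and each $yG_{\nu,r}$
by $MB_\nu$. Hence $EG=M(B_\nu+a)G$, which proves (a).

The $G_{\mu,c}$ are non-zero and have distinct pairs of eigenvalues, so they
are linearly independent. By (\ref{corners}) their number is
$\sum_{\nu\vdash n-1}(1+|\Rem(\nu)|)$. By induction this equals
$\dim\Lambda_{n-1}+\dim\Lambda[y]_{n-2}=\dim\Lambda[y]_{n-1}$, where the
subscripts denote degree. So they form a basis.

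By (\ref{inter}), $\rho\delta(\rho G)=\rho EG=MB_\mu\,\rho G$. The $B_\mu$ are
distinct, so $\rho G$ is a multiple of $\Ht_\mu$. By (\ref{G}), the difference
$\rho G-e_1\Ht_\nu$ lies in the ideal $(e_2,e_3,\dots)$, and so it does not
contain $s_{(n)}$. The coefficient of $s_{(n)}$ in $\rho G$ is therefore $1$,
which proves (b).

Finally, (\ref{inter}) gives $E\delta\Ht_\mu=MB_\mu\,\delta\Ht_\mu$. By (a),
the expansion of $\delta\Ht_\mu$ in our basis involves only the $G_{\mu,c}$
with this $\mu$. Setting $y=0$ and comparing with (\ref{dualpieri}) shows that
the coefficients are the $\kappa_\mu(c)$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
Writing $\ell=\ell(\gamma)$, put
\[
\widehat K(z_1,\dots,z_{n-1})=\sum_{\gamma\models n}\ \prod_{i\in D(\gamma)^c}(z_i-1)\
e_{\gamma_1}\cdots e_{\gamma_{\ell-1}}(-y)^{\gamma_\ell-1}.
\]
By (\ref{Ke}), $\rho\widehat K(z)=\chi\K(z)$. Separating the terms with
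$\gamma_\ell=1$ from the others gives, for $n\geq2$,
\[
\widehat K(z_1,\dots,z_{n-1})=\rho\widehat K(z_1,\dots,z_{n-2})
+(1-z_{n-1})\,y\,\widehat K(z_1,\dots,z_{n-2}).
\]
We claim that $\sum_{T\in\SYT(\mu,c)}p_T\widehat K(z(T))=G_{\mu,c}$. This holds
for $n=1$. For $n>1$ write $\mu=\nu+a$ with $a=c$, and group the tableaux
according to the cell $r$ that contains $n-1$. By induction the sum is
\[
\sum_rg_\nu(a,r)\big(\rho\,G_{\nu,r}+(1-a)\,y\,G_{\nu,r}\big).
\]
Since $\rho\,G_{\nu,r}=\Ht_\nu$ and $\sum_rg_\nu(a,r)=1$, this is (\ref{G}).
The claim follows. Now apply $\rho$ and use Lemma \ref{main}(b).
\end{proof}

\subsection{Properties of the lifts}
Let $c'$ be the cell of the conjugate partition $\mu'$ that corresponds to $c$.

\begin{prop}\label{sym}
We have
\[
\LL_{\mu',c'}(q,t)=\LL_{\mu,c}(t,q),\qquad
\omega^c\LL_{\mu,c}(q,t)=\tau_\mu\LL_{\mu,c}(1/q,1/t).
\]
\end{prop}

\begin{proof}
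The first identity comes from transposing the tableaux. For the second, note
that $\omega^c\K(z)=z_1\cdots z_{n-1}\K(1/z_1,\dots,1/z_{n-1})$. It remains to
see that $g_\nu(a,r)$ is unchanged when $q$ and $t$ are inverted. By
(\ref{corners}), its numerator and denominator have equally many factors
$1-x$, and the product of the monomials $x$ is the same in both. Inversion
multiplies each factor by $-1/x$, so the quotient is unchanged.
\end{proof}

\begin{prop}\label{nopos}
If $\mu$ is not a hook, then $\Ht_\mu$ has no preimage under $\chi$ whose
ribbon coefficients lie in $\Q_{\ge0}[q^{\pm1},t^{\pm1}]$.
\end{prop}

\begin{proof}
Given such a preimage, take the coefficient of $q^0t^{n(\mu)}$. This writes
$s_\mu$ as a non-negative combination of the $\chi(\s_J)$. By (\ref{ribbon}),
each $\chi(\s_J)$ is Schur positive and contains the hook
$s_{(n-|J|,1^{|J|})}$. So $\mu$ is a hook.
\end{proof}

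For a standard tableau $T$ of size $n$ and integers $b_i\ge0$, put
\[
\wt(T)=\prod_{i=1}^{n-1}\frac{z_i\,d_{T_i}(z_i)}{1-qt\,z_{i-1}/z_i},\qquad
C(b_1,\dots,b_{n-1})=\sum_{|T|=n}\wt(T)\prod_iz_i^{b_i}.
\]
This is the weight used in \cite[Section 2.1]{GHSR}, where vanishing factors
are omitted. The two agree by (\ref{pieri}) and the telescoping product
\[
\frac1{1-1/u}\prod_{x\in\nu}\frac{(1-x/u)(1-qtx/u)}{(1-qx/u)(1-tx/u)}
=\frac{\prod_r(1-qtr/u)}{\prod_a(1-a/u)} .
\]
So $C(b)$ is the generalized $q,t$-Catalan number denoted by $F(b)$ in
\cite{GHSR}. It is shown there that $C(b)\in\mathbb Z[q,t]$. Let $C_J^{(m)}$ be
its value when $b_i=m$ for $i\in J$ and $b_i=m-1$ for $i\notin J$.

\begin{thm}\label{comnabla}
If $\Phi$ is any linear operator with $\Phi\Ht_\mu=\phi(\mu)\Ht_\mu$, then
\[
\Phi\nabla e_n=\sum_{|T|=n}\phi(\sh T)\wt(T)\,\chi\K(z(T)).
\]
In particular, for $m\ge1$,
\[
\nabla^me_n=\chi\Big(\sum_{J\subseteq I}C^{(m)}_J\,\s_J\Big),\qquad
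\langle\nabla^me_n,s_\lambda\rangle=\sum_{S\in\SYT(\lambda)}C^{(m)}_{\Des(S)} .
\]
\end{thm}

\begin{proof}
Let $T\in\SYT(\mu,c)$. By Lemma \ref{partial} and (\ref{adjoint}),
\[
\frac{\wt(T)}{p_T}=\prod_{i=1}^{n-1}z_i(1-z_i)\,
\frac{\kappa_{T_{i+1}}(z_i)/w_{T_{i+1}}}{\kappa_{T_i}(z_{i-1})/w_{T_i}}
=\frac{\tau_\mu\Pi_\mu\,\kappa_\mu(c)}{w_\mu},
\]
because $\kappa_{(1)}(1)=M=w_{(1)}$. Applying $\rho$ to Lemma \ref{main}(c)
shows that $\sum_c\kappa_\mu(c)=MB_\mu$. Theorem \ref{lift} now gives
\begin{equation}\label{summed}
\sum_{T\in\SYT(\mu)}\wt(T)\,\chi\K(z(T))=\tau_\mu\frac{MB_\mu\Pi_\mu}{w_\mu}\Ht_\mu .
\end{equation}
Multiply by $\phi(\mu)$, sum over $\mu$, and compare with (\ref{en}). For the
last two formulas take $\phi(\mu)=\tau_\mu^{m-1}$ and use (\ref{ribbon}).
\end{proof}

\section{Diagonal coinvariants for the non-commutative nabla}

Fix $n\ge2$. For each set $\emptyset\ne A\subsetneq\{1,\dots,n\}$ take a
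variable $x_A$ of weight $t^{|A|}$ and a variable $y_A$ of weight $q^{n-|A|}$.
Define
\[
\cR=\Q[x_A,y_A]\big/\big(x_Ax_B,\ x_Ay_B,\ y_Ay_B\ :\ A\not\subseteq B,\ B\not\subseteq A\big).
\]

Let $\cS=\bigotimes_{i\in I}\cS_i$, where $\cS_i=\Q[\theta_i,\eta_i]$. For a
monomial $v$ of $\cS$, let $\supp v$ be the set of $i$ such that $\theta_i$ or
$\eta_i$ divides $v$. Let $1_A\in V$ be the indicator of the condition
$\sigma[\,|A|\,]=A$. Then
\[
x_A\mapsto1_A\otimes\theta_{|A|},\qquad y_A\mapsto1_A\otimes\eta_{|A|}
\]
defines an algebra map $\cR\to V\otimes\cS$. A non-zero monomial of $\cR$
amounts to a monomial $v$ of $\cS$ together with a flag of subsets whose sizes
form $\supp v$. Its image is the indicator of that flag times $v$. So the map
is injective, and we identify $\cR$ with
$\bigoplus_vV_{\supp v}\otimes v$.

Both $S_n$ and $H_n(0)$ act $\cS$-linearly on $\cR$ through $V$. The action of
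$S_n$ permutes the subsets $A$. Its ring of invariants is $\cS$, with
$\theta_i=\sum_{|A|=i}x_A$ and $\eta_i=\sum_{|A|=i}y_A$. Let $\cS_+$ be the
ideal of $\cS$ generated by all its variables, and put
$\m_J=\prod_{i\in J}(\theta_i,\eta_i)\subseteq\cS$. By (\ref{VJ}),
\begin{equation}\label{R}
\cR=\bigoplus_{J\subseteq I}P_J\otimes\m_J .
\end{equation}
This plays the role of Garsia's descent basis \cite{G} for one set of
variables. Equation (\ref{R}) and the arguments below hold equally with $P'_J$
in place of $P_J$. So in Theorems \ref{coinv} and \ref{nfact}, the Frobenius
series for $S_n$ is the image under $\chi$ of the stated characteristic.

The function $\sgn$ lies in $V_J$ only for $J=I$, so the alternants of $\cR$
form the space $\sgn\otimes\,\m_I$. Up to a twist by $\sgn^k$, the module
$\m_I^k\cR$ is therefore the $k$th power of the ideal generated by the
alternants.

For an $\cS$-module $X$ and $\alpha\models n$, define $\Syz_\alpha X$ as
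follows. For $i=1,\dots,n-1$ in turn, apply $\Tor_0^{\cS_i}(-,\Q)$ if
$i\in D(\alpha)$, and apply $\Tor_1^{\cS_i}(-,\Q)$ if not. For example,
$\Syz_{(1^n)}X=X/\cS_+X$.

\begin{thm}\label{coinv}
For $m\ge1$ and $\alpha\models n$, the $H_n(0)$-module
$\Syz_\alpha(\m_I^{m-1}\cR)$ is projective and
\[
\ch\,\Syz_\alpha(\m_I^{m-1}\cR)=(-1)^{n-\ell(\alpha)}\,\nab^m\s_\alpha .
\]
In particular $\ch(\cR/\cS_+\cR)=\nab\e_n$, and the dimension of
$\cR/\cS_+\cR$ is the number of preferential arrangements of $n$ objects.
\end{thm}

\begin{proof}
Identify $\s_J$ with the tensor whose $i$th factor is $v_1$ for $i\in J$ and
$v_0$ for $i\notin J$. By (\ref{BZdef}), $\nab$ is a tensor product of
operators $\nab_i$, as observed in \cite{BZ}. Put $a=t^i$, $b=q^{n-i}$ and
$[k]=(a^k-b^k)/(a-b)$. The operator $\nab_i$ has the eigenvectors $v_0+av_1$
and $v_0+bv_1$, with eigenvalues $a$ and $b$. Hence
\begin{equation}\label{nabi}
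\nab_i^mv_1=[m]v_0+[m+1]v_1,\qquad \nab_i^mv_0=-ab\big([m-1]v_0+[m]v_1\big).
\end{equation}

By (\ref{R}), we have
$\m_I^{m-1}\cR=\bigoplus_JP_J\otimes\bigotimes_i(\theta_i,\eta_i)^{k_i}$, where
$k_i=m$ for $i\in J$ and $k_i=m-1$ for $i\notin J$. The ideal
$(\theta_i,\eta_i)^k$ of $\cS_i$ is minimally generated by its $k+1$ monomials
of degree $k$. Its module of relations is free, with one generator for each
pair of consecutive monomials. So its $\Tor_0$ has Hilbert series $[k+1]$, and
its $\Tor_1$ has Hilbert series $ab[k]$. These are the coefficients in
(\ref{nabi}), apart from one sign for each of the $n-\ell(\alpha)$ indices
$i\notin D(\alpha)$.

For $m=1$ and $\alpha=(1^n)$ we have $\s_\alpha=\e_n$, and the dimension is
$\sum_J2^{|J|}n_J$. This counts ordered set partitions, written with each block
in decreasing order: a bar is forced at each ascent and optional at each
descent.
\end{proof}

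The usual polynomial ring in two sets of $n$ variables cannot replace $\cR$
when $n\ge3$. A bigraded quotient of it with a single copy of the trivial
representation is a quotient of the ordinary diagonal coinvariants. These
vanish above total degree $\binom n2$ \cite{H2}, while $\chi(\nab\e_n)$ has a
term of the larger degree $\sum_i\max(i,n-i)$.

We turn to the $n!$ theorem. For $\alpha\models n$ define the polynomial
\[
\Delta_\alpha=\sum_{\sigma\in S_n}\sgn(\sigma)\prod_{i\in D(\alpha)}x_{\sigma[i]}
\prod_{i\in D(\alpha)^c}y_{\sigma[i]} .
\]
The defining relations of $\cR$, read as differential operators, annihilate
$\Delta_\alpha$. So $\cI_\alpha=\{F\in\cR:F(\partial)\Delta_\alpha=0\}$ is a
well defined ideal. Its codimension is the dimension of the span of the
derivatives of $\Delta_\alpha$.

\begin{thm}\label{nfact}
The ideals $\cI_\alpha$ are bihomogeneous and stable under both $S_n$ and
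$H_n(0)$. Moreover,
\begin{enumerate}
\item[(a)] $\cR/\cI_\alpha$ has dimension $n!$ and $\ch(\cR/\cI_\alpha)=\Hw_\alpha$,
\item[(b)] $\bigcap_{\alpha\models n}\cI_\alpha=\cS_+\cR$,
\item[(c)] a bihomogeneous $S_n$-stable ideal of $\cR$ has the regular
representation as its quotient if and only if it is one of the $\cI_\alpha$.
\end{enumerate}
\end{thm}

For the proof we describe a larger family of ideals. Let $Y_J\subseteq\cS$ be
the span of the $2^{|J|}$ minimal monomial generators of $\m_J$. By (\ref{R}),
\begin{equation}\label{split}
\cR=\cS_+\cR\oplus\bigoplus_JP_J\otimes Y_J .
\end{equation}
Let $\psi$ be a non-zero linear form on $Y_I$, extended by zero to the other
monomials of $\cS$. Define a linear form $\widehat\psi$ on $\cR$ by
$\widehat\psi(f\otimes v)=\psi(v)\sum_\sigma\sgn(\sigma)f(\sigma)$, and put
\[
\cI_\psi=\{F\in\cR:\widehat\psi(F\cR)=0\},\qquad
N_J(\psi)=\{v\in Y_J:\psi(vY_{J^c})=0\}.
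\]

\begin{lem}\label{apolar}
$\cI_\psi=\cS_+\cR\oplus\bigoplus_JP_J\otimes N_J(\psi)$.
\end{lem}

\begin{proof}
Put $(f,g)=\sum_\sigma\sgn(\sigma)f(\sigma)g(\sigma)$. This pairing vanishes on
$V_L\times V_{L'}$ unless $L\cup L'=I$. Indeed, for $j\notin L\cup L'$ the
terms $\sigma$ and $\sigma s_j$ cancel. In particular $\widehat\psi$ kills
$P_L\otimes\m_L$ for $L\ne I$. It also kills $P_I\otimes\cS_+\m_I$, so
$\cS_+\cR\subseteq\cI_\psi$.

Now consider the form $\widehat\psi(FG)$ on the other summands in
(\ref{split}). The space $P_J\otimes Y_J$ pairs only with
$P_{J^c}\otimes Y_{J^c}$, and there the form is the tensor product of $(f,g)$
and $\psi(vv')$. It is therefore enough to show that $(f,g)$ has rank $n_J$ on
$P_J\times P_{J^c}$. By the vanishing just noted and (\ref{VJ}), this is the
same as its rank on $V_J\times V_{J^c}$.

For $\sigma$ with descent set $J$, let $f_\sigma\in V_J$ be the indicator of
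$\sigma W_{J^c}$, and let $g_\sigma\in V_{J^c}$ be the indicator of
$\sigma W_J$. Then $\sigma$ is the unique shortest element of the first coset
and the unique longest element of the second. So $f_\sigma g_{\sigma'}\ne0$
forces either $\sigma=\sigma'$ or that $\sigma$ is strictly shorter than
$\sigma'$. Also $f_\sigma g_\sigma$ is the indicator of $\sigma$. The
$n_J\times n_J$ matrix $(f_\sigma,g_{\sigma'})$ is thus triangular, with
diagonal entries $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nfact}]
Let $\psi_\alpha$ extract the coefficient of
$v_\alpha=\prod_{i\in D(\alpha)}\theta_i\prod_{i\in D(\alpha)^c}\eta_i$. Then
$\widehat\psi_\alpha(F)$ is the constant term of $F(\partial)\Delta_\alpha$, so
$\cI_\alpha=\cI_{\psi_\alpha}$. The space $N_J(\psi_\alpha)$ is spanned by all
monomials of $Y_J$ except the one that divides $v_\alpha$. That monomial has
weight $\prod_{i\in J}z_i$, with $z$ as in (\ref{BZdef}).

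Lemma \ref{apolar} now gives bihomogeneity, stability, (a) and (b). With $P'_J$
in place of $P_J$, it shows that $\cR/\cI_\alpha\cong\bigoplus_JP'_J=V$ is the
regular representation of $S_n$.

Conversely, let $\cI$ be bihomogeneous and $S_n$-stable with $\cR/\cI$ regular.
The only invariants of the quotient are the constants, so
$\cS_+\subseteq\cI$. The quotient contains the sign representation, so some
non-zero alternating linear form on $\cR$ vanishes on $\cI$. An alternating
form is determined by its values on the alternants $\sgn\otimes\,\m_I$, and
this one kills $\sgn\otimes\,\cS_+\m_I$. It is therefore $\widehat\psi$ for
some $\psi\ne0$, and $\cI\subseteq\cI_\psi$. By Lemma \ref{apolar},
\[
n!\ \ge\ \dim\cR/\cI_\psi=\sum_Jn_J\dim\big(Y_J/N_J(\psi)\big)\ \ge\ \sum_Jn_J=n!.
\]
Hence $\cI=\cI_\psi$, and each $N_{\{i\}}(\psi)$ is a line in $Y_{\{i\}}$. This
line is homogeneous because $\cI$ is. Since $\theta_i$ and $\eta_i$ have
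different weights, it is spanned by one of them. The form $\psi$ factors
through $\bigotimes_iY_{\{i\}}/N_{\{i\}}(\psi)$, so it is a multiple of some
$\psi_\alpha$.
\end{proof}

The same proof applies if we replace bihomogeneity by the condition
$\cS_+\subseteq\cI$. It shows that the regular quotients then correspond to
arbitrary choices of the lines $N_{\{i\}}$, that is, to the points of
$\mathbb P^1(\Q)^{n-1}$. This space takes the place of the punctual Hilbert
scheme, and its torus fixed points are the compositions of $n$.

\section{Appendix: The coefficients $p_T$ for $n=4$}

For $n\le3$ every $p_T$ equals $1$. The shapes of size $4$ not listed here are
obtained by exchanging $q$ and $t$.
\[
\begin{array}{c|c|c|c}
\mu&c&z(T)&p_T\\ \hline
4&q^3&(q,q^2,q^3)&1\\
\noalign{\medskip}
31&t&(q,q^2,t)&1\\
\noalign{\medskip}
31&q^2&(q,t,q^2)&\dfrac{q(1-t)}{(1+q)(q-t)}\\
\noalign{\medskip}
31&q^2&(t,q,q^2)&\dfrac{q^2-t}{(1+q)(q-t)}\\
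\noalign{\medskip}
22&qt&(q,t,qt)&\dfrac{(1-q)(q-t^2)}{(1-qt)(q-t)}\\
\noalign{\medskip}
22&qt&(t,q,qt)&\dfrac{(1-t)(q^2-t)}{(1-qt)(q-t)}
\end{array}
\]

\section{Appendix: Ribbon coefficients of $\nabla e_4$ and $\nab\e_4$}

In this table $s_\lambda$ stands for the Schur polynomial $s_\lambda(q,t)$.
\[
\begin{array}{c|l|l}
J&C_J^{(1)}\ \text{(Theorem \ref{comnabla})}&\nab\e_4\ \text{(Theorem \ref{coinv})}\\ \hline
\emptyset&1&1\\
\{1\}&s_1&t+q^3\\
\{2\}&s_2&t^2+q^2\\
\{1,2\}&s_3+s_{11}&(t+q^3)(t^2+q^2)\\
\{3\}&s_3&t^3+q\\
\{1,3\}&s_4+s_{21}&(t+q^3)(t^3+q)\\
\{2,3\}&s_5+s_{31}&(t^2+q^2)(t^3+q)\\
\{1,2,3\}&s_6+s_{41}+s_{31}&(t+q^3)(t^2+q^2)(t^3+q)
\end{array}
\]

\end{document}
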